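# Sharp Carleman estimates for elliptic transmission problems with Lipschitz coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellassoued and Le Rousseau proved a Carleman estimate for elliptic transmission problems with smooth principal coefficients, under sub-ellipticity and a transmission condition. They asked whether the transmission condition is necessary. We prove that it is. We also extend their estimate to Lipschitz principal coefficients, in every order, and gain a factor $\tau^{-1/(4k)}$ in front of the transmission data. Here $k$ bounds the multiplicities of the real normal roots, and the exponent is optimal for every $k$. When these roots are simple, we find a strictly weaker condition that is necessary and sufficient for the endpoint estimate. For real second-order operators, this determines which sub-elliptic weights with nonzero conormal derivatives give the classical Carleman estimate.

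## 1. Setting and results

### 1.1. Setting

After flattening the interface and reflecting one side, a transmission problem becomes two equations in $\mathbb R^n_+=\{x_n>0\}$, coupled on $x_n=0$. We allow any finite number of equations, so boundary problems are included. We work near $x=0$, with $n\ge2$ and $D=-i\partial$. The data are as follows.

* $P_\ell$ is an elliptic operator of order $m_\ell\ge1$ with complex coefficients and principal symbol $p_\ell$. The principal coefficients are Lipschitz and the others are bounded.
* $T_ju=\sum_\ell T_{j\ell}u_\ell|_{x_n=0}$, for finitely many $j$. The differential operator $T_{j\ell}$ has order at most $m_\ell-r_j$, where $r_j\ge1$ is an integer, and its coefficients are in $W^{r_j,\infty}$. Its symbol of degree $m_\ell-r_j$ is $b_{j\ell}$.
* The weights $\varphi_\ell$ are smooth and real, with a common restriction $\varphi$ to $x_n=0$.

Put $p_{\ell,\varphi}(x,\xi)=p_\ell(x,\xi+i\nabla\varphi_\ell(x))$ and
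$$\mathcal H(f)=\{\operatorname{Re}f,\operatorname{Im}f\}=\operatorname{Im}\sum_j\overline{\partial_{\xi_j}f}\,\partial_{x_j}f .$$
We use sub-ellipticity in the following form.

**(S)** There is $c>0$ such that, for all $\ell$, all $\xi\in\mathbb R^n$ and almost every $x\in\mathbb R^n_+$ near $0$, $|p_{\ell,\varphi}|\le c$ implies $\mathcal H(p_{\ell,\varphi})\ge c$.

For $C^1$ coefficients, (S) follows by compactness from the sub-ellipticity condition of [2].

Let $\|\cdot\|_{m,\tau}$ and $|\cdot|_{r,\tau}$ be the usual Sobolev norms with parameter on $\mathbb R^n_+$ and $\mathbb R^{n-1}$. For instance, $|g|_{r,\tau}=|(\tau^2+|D'|^2)^{r/2}g|_{L^2}$. Set
$$\mathcal V=\sum_\ell\|e^{\tau\varphi_\ell}u_\ell\|_{m_\ell,\tau},\qquad
\mathcal B=\sum_\ell\sum_{j<m_\ell}|e^{\tau\varphi}D_n^ju_\ell(\cdot,0)|_{m_\ell-j-1/2,\tau},$$
$$\mathcal F=\sum_\ell\|e^{\tau\varphi_\ell}P_\ell u_\ell\|_{L^2},\qquad
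\mathcal G=\sum_j|e^{\tau\varphi}T_ju|_{r_j-1/2,\tau}.$$
For $\sigma\ge0$, we say that $(C_\sigma)$ holds if
$$\tau^{-1/2}\mathcal V+\tau^{-\sigma}\mathcal B\le C\,(\mathcal F+\tau^{-\sigma}\mathcal G)\tag{$C_\sigma$}$$
for all large $\tau$ and all $u$ that are smooth up to the boundary and supported in a fixed neighbourhood of $0$.

Let $\rho=(x',\xi',\hat\tau)$, with $|\xi'|^2+\hat\tau^2=1$ and $\hat\tau\ge0$. We say that $\rho$ lies over $x=(x',0)$. Define
$$q_\ell(\rho,\lambda)=p_\ell\big(x,(\xi',\lambda)+i\hat\tau\nabla\varphi_\ell(x)\big).$$
For a tuple $w=(w_\ell(t))$, let $\gamma w=(D_t^jw_\ell(0))_{\ell,\,j<m_\ell}$ and
$$B(\rho)w=\Big(\sum_\ell b_{j\ell}\big(x,(\xi',D_t)+i\hat\tau\nabla\varphi_\ell(x)\big)w_\ell(0)\Big)_j .$$
Among the solutions of $q_\ell(\rho,D_t)w_\ell=0$ on $t\geq0$, let $E^+(\rho)$ be the decaying ones and $E^{\ge}(\rho)$ the polynomially bounded ones. Consider two conditions.

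**(T)** $B(\rho)$ is injective on $E^{\ge}(\rho)$ for every $\rho$ over $0$.

**(U)** There is $C$ such that $|\gamma w|\le C|B(\rho)w|$ for all $w\in E^+(\rho)$ and all $\rho$ over a neighbourhood of $0$.

Condition (T) is the transmission condition of [2, Definition 1.4]. Indeed, let $\kappa_\ell$ be the factor of $q_\ell$ with roots in $\operatorname{Im}\lambda\ge0$. The pairing $(Q,w)\mapsto\sum_\ell Q_\ell(D_t)w_\ell(0)$ identifies $\bigoplus_\ell\mathbb C[\lambda]/(\kappa_\ell)$ with the dual of $E^\ge$. The condition in [2] says that the conjugated transmission symbols span this quotient.

Condition (U) is modelled on Kreiss's uniform condition [7]. It follows from (T), by Lemma 4.1.

Finally, let $k$ be the smallest positive integer that bounds the multiplicity of every real root of every $q_\ell(\rho,\cdot)$, for $\rho$ over $0$.

### 1.2. Previous results

The interior theory is due to Hörmander [5]. General boundary estimates are due to Tataru [11] and to Bellassoued and Le Rousseau [1].

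For general transmission problems, the best result I know is [2, Theorem 1.6]: (S) and (T) imply $(C_0)$, for even orders, smooth principal coefficients and normal transmission systems. Section 1.7.1 of that paper asks whether (T) is necessary. It singles out second-order problems whose weights depend on the tangential variables.

For real second-order operators, Le Rousseau and Lerner [10] proved the estimate under a strict inequality on the slopes of the weight. They identified the non-strict inequality as the sharp condition in a piecewise constant model with $\varphi=\varphi(x_n)$. Lipschitz coefficients were treated, in order two and for particular weights, by Di Cristo, Francini, Lin, Vessella and Wang [3] in the real case. Francini, Vessella and Wang [4] allowed a small imaginary part.

For a single real second-order operator with Dirichlet or Cauchy data, a gain of $\tau^{-1/4}$ on the data is known and optimal. See Imanuvilov and Puel [6], Le Rousseau, Lebeau and Robbiano [9, Chapter 14], and, for Lipschitz coefficients, Le Balc'h and Thabouti [8].

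### 1.3. New results

**Theorem A.** *Assume (S).*

1. *If (T) holds, then*
$$\tau^{-1/2}\mathcal V\le C(\mathcal F+\tau^{-1/(4k)}\mathcal G),\qquad \mathcal B\le C(\mathcal F+\mathcal G).$$
*Hence $(C_\sigma)$ holds for all $0\le\sigma\le 1/(4k)$.*
2. *Conversely, if $(C_\sigma)$ holds for some $0\le\sigma<1/(4k)$, then (T) holds.*
3. *For every $k\ge1$ there is a constant coefficient transmission problem satisfying (S) and (T) for which $(C_\sigma)$ fails whenever $\sigma>1/(4k)$.*

Part 1 has weaker hypotheses and a stronger conclusion than the main theorem of [2]. Part 2, with $\sigma=0$, answers the question asked there. At the endpoint, (T) can be weakened.

**Theorem B.** *Assume (S) and $k=1$. The following are equivalent: condition (U); the estimate $(C_{1/4})$; the estimate $(C_\sigma)$ for some $0\le\sigma<1/2$.*

Now consider the natural second-order problem with Lipschitz coefficients. After reflection it reads
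$$P_\ell=\sum_{j,l}D_ja^\ell_{jl}D_l\quad(\ell=1,2),\qquad T_1u=u_1-u_2,\qquad T_2u=\sum_{\ell,j}a^\ell_{nj}D_ju_\ell.\tag{1.1}$$

**Theorem C.** *In (1.1), let the matrices be real, symmetric and positive definite. Assume (S), and assume that both $g_\ell=\sum_ja^\ell_{nj}\partial_j\varphi_\ell/a^\ell_{nn}$ are nonzero at $0$. The following are equivalent.*

1. *$\tau^{3/2}\sum_\ell\|e^{\tau\varphi_\ell}u_\ell\|_{L^2}\le C\mathcal F$ for large $\tau$ and all $u\in H^2\times H^2$ supported near $0$ with $T_1u=T_2u=0$.*
2. *$\dim E^+(\rho)\le2$ for all $\rho$ over a neighbourhood of $0$.*
3. *$(C_{1/4})$ holds.*

Section 7 makes condition 2 explicit and shows that (U) is strictly weaker than (T). We also remove the smallness assumption of [4].

**Corollary D.** *In (1.1), let the matrices be complex, with $\operatorname{Re}\sum a^\ell_{jl}\zeta_l\bar\zeta_j\ge c|\zeta|^2$ on $\mathbb C^n$. Let $\varphi_\ell=\varphi(x')+g_\ell x_n+\beta x_n^2/2$, with $\nabla\varphi(0)=0$ and constants $g_1<0<g_2$. If $g_2/|g_1|$ and then $\beta$ are large enough, $(C_\sigma)$ holds for $0\le\sigma\le1/4$.*

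We do not characterize the endpoint estimate when $k\ge2$.

The proofs use localization at the scale $\tau^{-1/2}$, which goes back to Hörmander and was used at interfaces in [3, 4]. The main additional tools are a boundary layer estimate (Lemma 3.2) and a bounded modification of the weight (Section 4.3).

## 2. Rescaling and freezing

Put $h=1/\tau$, $\mu=h^{1/2}$, $z=(y,t)=x/h$, and
$$v_\ell(z)=\tau^{m_\ell}(e^{\tau\varphi_\ell}u_\ell)(hz),\quad
\mathsf P_\ell v_\ell=(e^{\tau\varphi_\ell}P_\ell u_\ell)(hz),\quad
\mathsf T_jv=\tau^{r_j}(e^{\tau\varphi}T_ju)(hy).$$
With coefficients always written to the left of derivatives,
$$\mathsf P_\ell=p_{\ell,\varphi}(hz,D)+hR_\ell,\qquad
\mathsf T_jv=\sum_\ell\big(b_{j\ell,\varphi}(hz,D)+hR_{j\ell}\big)v_\ell\big|_{t=0}.$$
Here $b_{j\ell,\varphi}$ is defined like $p_{\ell,\varphi}$. The remainders have orders at most $m_\ell$ and $m_\ell-r_j$, with coefficients uniformly bounded in $L^\infty$ and $W^{r_j,\infty}$ respectively.

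Write $\|\cdot\|$ for the $L^2$ norm and $\|v\|_m$ for the norm of $\prod H^{m_\ell}$. Set
$$|\gamma v|^2=\sum_\ell\sum_{j<m_\ell}|D_t^jv_\ell(\cdot,0)|^2_{H^{m_\ell-j-1/2}},\qquad
|\mathsf Tv|^2=\sum_j|\mathsf T_jv|^2_{H^{r_j-1/2}}.$$
Up to the common factor $h^{n/2}$, the quantities $\mathcal V,\mathcal B,\mathcal F,\mathcal G$ are equivalent to $\|v\|_m,|\gamma v|,\|\mathsf Pv\|,|\mathsf Tv|$. Thus $(C_\sigma)$ becomes
$$\mu\|v\|_m+\mu^{2\sigma}|\gamma v|\le C\big(\|\mathsf Pv\|+\mu^{2\sigma}|\mathsf Tv|\big).\tag{2.1}$$

Fix a real $\chi\in C_c^\infty(\mathbb R^{n-1})$ with $\int\chi^2=1$, and $\theta\in C_c^\infty([0,1))$ with $\theta=1$ on $[0,1/2]$. For $a\in\mathbb R^{n-1}$ put
$$\chi_a(y)=\mu^{(n-1)/2}\chi(\mu(y-a)),\qquad v_a=\chi_a(y)\theta(\mu t)v .$$
Then $\int\chi_a^2\,da=1$. By Plancherel's theorem in $a$, $\int|\widehat{\chi_ag}|^2da$ is the convolution of $|\hat g|^2$ with the probability density proportional to $|\hat\chi(\cdot/\mu)|^2$. Peetre's inequality therefore gives, uniformly for $\mu\le1$,
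$$\int|\chi_ag|_{H^r}^2\,da\asymp|g|^2_{H^r},\qquad \int|\gamma v_a|^2da\asymp|\gamma v|^2.\tag{2.2}$$
The upper bounds also hold with $\chi$ replaced by any of its derivatives.

Let $F=f(hz,D)$ have order at most $m$ and bounded Lipschitz coefficients in $x$. Let $F_a=f((ha,0),D)$ be the frozen operator. On the support of $v_a$ we have $|hz-(ha,0)|\le C\mu$, and each derivative of a cutoff gives a factor $\mu$. Hence, pointwise in $z$,
$$\int|F_av_a-\chi_a\theta(\mu t)Fv|^2\,da\le C\mu^2\sum_{|\alpha|\le m}|D^\alpha v|^2.\tag{2.3}$$
This also holds for $\mathsf P$ and the frozen principal part $\mathsf P_a$.

For the frozen principal part $\mathsf T_a$ of $\mathsf T$ we have
$$\int|\mathsf T_av_a|^2da\le C\big(|\mathsf Tv|^2+\mu^2|\gamma v|^2\big).\tag{2.4}$$
To see this, write $\mathsf T_av_a=\chi_a\mathsf Tv+[\mathsf T,\chi_a]v+(\mathsf T_a-\mathsf T)v_a$. The commutator carries a factor $\mu$. The coefficients of $\mathsf T_a-\mathsf T$, cut off at scale $1/\mu$ around $a$, are $O(\mu)$ in $W^{r_j,\infty}$. Since $W^{r_j,\infty}$ multiplies $H^{r_j-1/2}$ boundedly, (2.4) follows from (2.2).

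## 3. An estimate in terms of the Cauchy data

Assume (S), fix $\ell$ and drop it from the notation. Let $U$ be the closed half-ball of small radius $\varepsilon_0$, and let $f_0=p_\varphi(0,\cdot)$.

Call $f=\sum_{|\alpha|\le m}c_\alpha(x)\xi^\alpha$ *admissible* if its coefficients are within $\varepsilon_0$ of those of $p_\varphi$ in $W^{1,\infty}(U)$. They are then within $C\varepsilon_0$ of those of $f_0$. By ellipticity, $|f|\le1$ confines $\xi$ to a fixed bounded set. So, for small $\varepsilon_0$, all admissible $f$ satisfy (S) on $U$ with one constant.

Put $F=f(hz,D)$ and $F^{(j)}=(\partial_{\xi_n}^jf)(hz,D)$. In this section $h$ is small, $v$ is supported in $|hz|<\varepsilon_0/2$, and all constants are uniform over admissible $f$.

**Lemma 3.1.** *There is $L$ such that $\mu\|v\|_m\le C\|Fv\|$ whenever $v=0$ for $t\le L$.*

*Proof.* We adapt Hörmander's quadratic form argument [5], localizing in frequency first because $\mathcal H(f)$ is only measurable in $x$.

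Extend $v$ by zero. Extend the coefficients to $\mathbb R^n$ by composing with the nearest point projection onto $U$. For $\pi\in C_c^\infty(\mathbb R^n)$, Schur's test for the kernels $(c_\alpha(hz)-c_\alpha(hz'))\check\pi(z-z')$ gives
$$\|F\pi(D)v\|\le C_\pi(\|Fv\|+h\|v\|_m).\tag{3.1}$$

Choose $K$ with $|f_0(\xi)|\ge c\langle\xi\rangle^m$ for $|\xi|\ge K$. For $0<\delta<1$, take finitely many $\pi_\nu\in C_c^\infty$ with sum $1$ on $|\xi|\le K$, supported in balls $B(\xi_\nu,\delta)$ with $|\xi_\nu|\le K$. For $w=v-\sum\pi_\nu(D)v$ we have
$$\|w\|_m\le C\|f_0(D)w\|\le C\|Fw\|+C\varepsilon_0\|w\|_m .$$
For small $\varepsilon_0$ this gives $\|w\|_m\le C\|Fw\|$.

Now let $w=\pi_\nu(D)v$, so that $\|D^\alpha w-\xi_\nu^\alpha w\|\le C_\alpha\delta\|w\|$. For bounded Lipschitz $g$, put $I(\alpha,\beta)=\int g(hz)D^\alpha w\,\overline{D^\beta w}\,dz$. One integration by parts gives
$$I(\alpha+e_j,\beta)-I(\alpha,\beta+e_j)=ih\,\xi_\nu^{\alpha+\beta}\int(\partial_jg)(hz)|w|^2+O(h\delta\|w\|^2).$$
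Comparing both $I(\alpha,\beta)$ and $I(\beta,\alpha)$ with $I(0,\alpha+\beta)$, we get
$$I(\alpha,\beta)-I(\beta,\alpha)=ih\sum_j(\alpha_j-\beta_j)\xi_\nu^{\alpha+\beta-e_j}\int(\partial_jg)(hz)|w|^2+O(h\delta\|w\|^2).$$
Take $g=c_\alpha\bar c_\beta$ and sum over $\alpha,\beta$. The result is
$$\|Fw\|^2-\|\bar f(hz,D)w\|^2=h\int G(hz,\xi_\nu)|w|^2+O(h\delta\|w\|^2),$$
where
$$G=i\sum_j\partial_{x_j}\big(\bar f\,\partial_{\xi_j}f-f\,\partial_{\xi_j}\bar f\big)=2\mathcal H(f)+O(|f|).$$
The function $G(\cdot,\xi_\nu)$ is bounded, and (S) gives $G\ge c-C|f|$ almost everywhere on $U$. Also $\|f(hz,\xi_\nu)w\|\le\|Fw\|+C\delta\|w\|$. Therefore
$$\|Fw\|^2\ge h(c-C\delta)\|w\|^2-Ch\|Fw\|\,\|w\|-Ch\|w\|^2_{L^2(\{hz\notin U\})}.$$
Fix $\delta$ small. For small $h$, the support of $v$ is at distance at least $L$ from $\{hz\notin U\}$. Since $\check\pi_\nu$ decays rapidly, the last norm is at most $CL^{-1}\|v\|$. Thus
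$$\mu\|w\|_m\le C(\|Fw\|+\mu L^{-1}\|v\|).$$
Sum the pieces and use (3.1). Taking $L$ large and then $h$ small proves the lemma. ∎

For $s>0$ define
$$N(s)=\sum_{|\alpha|\le m}\|e^{-st}D^\alpha v\|,\qquad J(s)=\sum_{j=1}^m s^j\|e^{-2st}F^{(j)}v\|.$$

**Lemma 3.2.** *There is $s_0\in(0,1]$ such that, uniformly for $\mu\le s\le s_0$,*
$$J(s)+s^kN(2s)\le C\big(\|Fv\|+\mu N(s)+s^{1/2}|\gamma v|\big).$$

*Proof.* On the half-line, $2\operatorname{Im}((D_t-\zeta)w,w)=|w(0)|^2-2\operatorname{Im}\zeta\,\|w\|^2$. Hence
$$|\operatorname{Im}\zeta|\ge cs\quad\Longrightarrow\quad s\|w\|\le C\big(\|(D_t-\zeta)w\|+s^{1/2}|w(0)|\big).\tag{3.2}$$

Fix $a$ and a tangential frequency $\eta$, and let $q(\lambda)=f((ha,0),\eta,\lambda)$. Its roots $\lambda_1,\dots,\lambda_m$ are $O(\langle\eta\rangle)$. By the pigeonhole principle, there is $s'\in[s,2s]$ with $|\operatorname{Im}\lambda_j+s'|\ge s/(2m+2)$ for all $j$.

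For $I\subset\{1,\dots,m\}$ put $q_I=q/\prod_{j\in I}(\lambda-\lambda_j)$. If $j\in I$, apply (3.2) to $e^{-s't}q_I(D_t)w$ with $\zeta=\lambda_j+is'$:
$$s\|e^{-s't}q_I(D_t)w\|\le C\|e^{-s't}q_{I\setminus\{j\}}(D_t)w\|+Cs^{1/2}\sum_{l<m}\langle\eta\rangle^{m-1-l}|D_t^lw(0)|.$$
Iterate this, and use $q^{(j)}=j!\sum_{|I|=j}q_I$ and $s\le s'\le2s$. Plancherel's theorem in $\eta$ gives
$$\sum_{j\ge1}s^j\|e^{-2st}F_a^{(j)}v_a\|\le C\big(\|e^{-st}F_av_a\|+s^{1/2}|\gamma v_a|\big).$$
Take the $L^2$ norm in $a$, and use (2.2) and (2.3) on both sides. This bounds $J(s)$ as claimed, but with a factor $\theta(\mu t)$ inside its norms. On the support of $1-\theta(\mu t)$ we have $se^{-st}\le 1/t\le2\mu$. The missing part is therefore at most $C\mu N(s)$, and the bound for $J(s)$ follows.

By ellipticity and the definition of $k$, $\sum_{j=0}^k|\partial_{\xi_n}^jf_0(\xi)|\ge c\langle\xi\rangle^m$ on $\mathbb R^n$. Consequently every $V\in H^m(\mathbb R^n_+)$ satisfies
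$$\|V\|_m\le C\Big(\sum_{j=0}^k\|(\partial_{\xi_n}^jf_0)(D)V\|+|\gamma V|\Big).$$
Indeed, subtract a bounded lifting of the traces, extend by zero, and use Plancherel's theorem.

Apply this to $V=e^{-2st}v$. The difference between $(\partial_{\xi_n}^jf_0)(D)V$ and $e^{-2st}F^{(j)}v$ has norm at most $C(\varepsilon_0+s)\|V\|_m$, which can be absorbed. So
$$N(2s)\le C\Big(\sum_{j=0}^k\|e^{-2st}F^{(j)}v\|+|\gamma v|\Big).$$
Multiply by $s^k$ and use the bound for $J(s)$. ∎

**Proposition 3.3.** *For small $h$,*
$$\mu\|v\|_m\le C\big(\|Fv\|+\mu^{1/(2k)}|\gamma v|\big).$$
*The same holds if $F$ is changed by an operator of norm $O(h)$ from $H^m$ to $L^2$. In particular, it holds for $\mathsf P$.*

*Proof.* Let $s=(M\mu)^{1/k}$ with $M\ge2$. For $h$ small in terms of $M$, we have $2\mu\le s\le s_0$ and $1/(2s)\ge L$. The constants below do not depend on $M$.

Leibniz's formula gives $\|[F,\theta(st)]v\|\le CJ(s)$ and $\|\theta(st)v\|_m\le CN(s)$. Apply Lemma 3.1 to $(1-\theta(st))v$, and then use Lemma 3.2:
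$$\mu\|v\|_m\le C\big(\|Fv\|+s^{1/2}|\gamma v|+\mu N(s)\big).$$
Lemma 3.2 with $s/2$ in place of $s$ gives
$$\mu N(s)\le CM^{-1}\big(\|Fv\|+\mu\|v\|_m+s^{1/2}|\gamma v|\big).$$
Fix $M$ large and absorb the term $\mu\|v\|_m$. The last assertion holds because $h=o(\mu)$. ∎

## 4. Sufficiency

### 4.1. The frozen problem

**Lemma 4.1.** *For $\rho$ over a neighbourhood of $0$ and Schwartz tuples $w$ on $[0,\infty)$, the following hold uniformly.*

1. *Under (T), $\ |\gamma w|\le C\big(|B(\rho)w|+\|q(\rho,D_t)w\|_{L^2}\big)$. Under (U), the same is true for small $\hat\tau$.*
2. *Under (U), if $k=1$, $\ |\gamma w|\le C\big(|B(\rho)w|+\|q(\rho,D_t)w\|_{L^1}\big)$.*

*Proof.* Suppose not. Then there are $\rho^\nu\to\rho$, with $\rho$ over $0$, and $w^\nu$ such that
$$|\gamma w^\nu|=1,\qquad B(\rho^\nu)w^\nu\to0,\qquad f^\nu=q(\rho^\nu,D_t)w^\nu\to0$$
in the relevant norm. For the second assertion of part 1, we may take $\hat\tau=0$ at $\rho$.

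Pass to a subsequence along which the roots and the vectors $\gamma w^\nu$ converge. Let $w$ solve $q(\rho,D_t)w=0$ with $\gamma w=\lim\gamma w^\nu$. Then $|\gamma w|=1$ and $B(\rho)w=0$.

In each component, factor $q(\rho^\nu,\cdot)=e^\nu\kappa^\nu$ with $e^\nu$ monic. In part 1, put in $e^\nu$ the roots whose limits have negative imaginary part. In part 2, put in $e^\nu$ the roots with nonpositive imaginary part. Along a subsequence, the degrees are constant and the factors converge to $e$ and $\kappa$.

We claim that $\kappa(D_t)w=0$. This is clear if $e=1$. Otherwise, let $A_\nu$ be the companion matrix of $e^\nu$. The Schwartz function $\kappa^\nu(D_t)w^\nu$ is mapped to $f^\nu$ by $e^\nu(D_t)$. Its Cauchy data of order less than $\deg e$ therefore equal
$$-i\int_0^\infty e^{-itA_\nu}(0,\dots,0,f^\nu(t))^{\mathsf t}\,dt.\tag{4.1}$$
In part 1, $\|e^{-itA_\nu}\|\le Ce^{-ct}$ for large $\nu$. In part 2, the real roots of $e$ are simple. The corresponding eigenvalues of $A_\nu$ have nonpositive imaginary parts and convergent spectral projections, while the others stay in $\operatorname{Im}\lambda\le-c$. Hence $\|e^{-itA_\nu}\|\le C$ for $t\ge0$.

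In both cases (4.1) tends to zero. So $\kappa(D_t)w$ is annihilated by $e(D_t)$ and has zero Cauchy data, which proves the claim.

In part 1, the claim says that $w\in E^\ge(\rho)$, contradicting (T). If $\hat\tau=0$, ellipticity gives $E^\ge(\rho)=E^+(\rho)$, so it contradicts (U).

In part 2, $\ker\kappa^\nu(D_t)=E^+(\rho^\nu)$. The elements of these kernels with the same first $\deg\kappa$ Cauchy data as $w$ converge to $w$ in $C^\infty_{\rm loc}$. Passing to the limit in (U) gives $1=|\gamma w|\le C|B(\rho)w|=0$, a contradiction. ∎

For a tangential frequency $\eta$, put $\Lambda=\langle\eta\rangle$ and $\rho=(ha,\eta/\Lambda,1/\Lambda)$. Write
$$\widehat{v_{a,\ell}}(\eta,t)=\Lambda^{1/2-m_\ell}w_\ell(\Lambda t).$$
The contributions of $\eta$ to $|\gamma v_a|$, $|\mathsf T_av_a|$ and $\|\mathsf P_av_a\|$ are then $|\gamma w|$, $|B(\rho)w|$ and $\|q(\rho,D_t)w\|_{L^2}$. Thus (T) implies
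$$|\gamma v_a|\le C\big(|\mathsf T_av_a|+\|\mathsf P_av_a\|\big).\tag{4.2}$$
Under (U) with $k=1$, use part 1 of the lemma for large $\Lambda$ and part 2 for bounded $\Lambda$. Since $\|f\|_{L^1}\le s^{-1/2}\|e^{st}f\|_{L^2}$, we get
$$|\gamma v_a|\le C\big(|\mathsf T_av_a|+s^{-1/2}\|e^{st}\mathsf P_av_a\|\big),\qquad 0<s\le1,\tag{4.3}$$
with $C$ independent of $s$.

### 4.2. Proof of Theorem A(1)

Take the $L^2$ norm of (4.2) in $a$. By (2.2)–(2.4), for small $h$,
$$|\gamma v|\le C\big(|\mathsf Tv|+\|\mathsf Pv\|+\mu\|v\|_m\big).$$
By Proposition 3.3, the last term is at most $C(\|\mathsf Pv\|+\mu^{1/(2k)}|\gamma v|)$. Absorbing, we get $|\gamma v|\le C(|\mathsf Tv|+\|\mathsf Pv\|)$. Proposition 3.3 then gives
$$\mu\|v\|_m\le C\big(\|\mathsf Pv\|+\mu^{1/(2k)}|\mathsf Tv|\big).$$
These are the two asserted inequalities. ∎

### 4.3. Proof that (U) implies $(C_{1/4})$ when $k=1$

With $s=\mu$ in (4.3), the freezing error has the same order as the quantity being estimated. We make it small by modifying the weight.

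Fix a real $\Theta\in C_c^\infty(\mathbb R)$ with $\Theta(r)=r$ on $[0,1]$. For large $R$ put
$$\psi(t)=R^3\Theta(\mu t/R^2).$$
Then $\psi(t)=R\mu t$ on $[0,1/\mu]$, and
$$|\psi|\le CR^3,\qquad|\psi'|\le CR\mu,\qquad|\psi^{(j)}|\le C_jh/R\quad(j\ge2).$$
Take $h$ so small that $\mu\le R^{-2}$. The function $g(x_n)=\psi'(x_n/h)$ is then $O(1/R)$ in $W^{1,\infty}$. So, for large $R$, the symbols
$$f_\ell(x,\xi)=p_{\ell,\varphi}(x,\xi+ig(x_n)e_n)$$
are admissible.

Uniformly in $R$, we have $e^\psi\mathsf P_\ell e^{-\psi}=f_\ell(hz,D)+O(h)$ and $|\gamma(e^\psi v)|\asymp|\gamma v|$. Also $\|e^\psi v\|_m$ is equivalent to the sum of the norms $\|e^\psi D^\alpha v_\ell\|$ with $|\alpha|\le m_\ell$. Proposition 3.3 gives
$$\mu\|e^\psi v\|_m\le C\big(\|e^\psi\mathsf Pv\|+\mu^{1/2}|\gamma v|\big),\tag{4.4}$$
with $C$ independent of $R$.

Now use (4.3) with $s=R\mu$, noting that $e^{st}=e^\psi$ on the support of $v_a$. Take the $L^2$ norm in $a$. Since (2.3) is pointwise, it may be multiplied by $e^{2\psi}$. With (2.2), (2.4) and (4.4), we obtain
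$$\begin{aligned}|\gamma v|&\le C|\mathsf Tv|+C(R\mu)^{-1/2}\big(\|e^\psi\mathsf Pv\|+\mu\|e^\psi v\|_m\big)\\
&\le C|\mathsf Tv|+C\mu^{-1/2}\|e^\psi\mathsf Pv\|+CR^{-1/2}|\gamma v|.\end{aligned}$$
Fix $R$ large enough to absorb the last term. Since $\psi$ is now bounded independently of $h$,
$$\mu^{1/2}|\gamma v|\le C\big(\|\mathsf Pv\|+\mu^{1/2}|\mathsf Tv|\big).$$
Together with Proposition 3.3, this is (2.1) for $\sigma=1/4$. ∎

## 5. Necessity

Assume $(C_\sigma)$. Fix $\rho=(x',\xi',\hat\tau)$ with $\hat\tau>0$ and $x'$ in the neighbourhood where the estimate holds. Put $\Lambda=1/\hat\tau$, $\eta=\Lambda\xi'$ and $a=x'/h$. For $w\in E^\ge(\rho)$ and $\mu\le s\le1$, define
$$W_\ell(t)=\Lambda^{1/2-m_\ell}\theta(st)w_\ell(\Lambda t),\qquad v=\chi_a(y)e^{i\eta\cdot y}W(t).$$
As $h\to0$, the tangential Fourier transform of $v$ concentrates at $\eta$, and $\langle\eta\rangle=\Lambda$. Freezing coefficients as in Section 2 gives
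$$|\gamma v|\to|\gamma w|,\qquad|\mathsf Tv|\to|B(\rho)w|,$$
$$\|\mathsf Pv\|\le\|p_\varphi((x',0),\eta,D_t)W\|+C_\rho\,\mu\|W\|_m.\tag{5.1}$$
Whenever $\|\mathsf Pv\|=o(\mu^{2\sigma})$, (2.1) therefore gives
$$|\gamma w|\le C|B(\rho)w|.\tag{5.2}$$
The constant here is that of (2.1), so it is independent of $\rho$ and $w$.

**The case $\sigma<1/2$.** Take $w\in E^+(\rho)$ and $s=\mu$. By exponential decay, (5.1) is $O(\mu)$, so (5.2) holds. Near $\hat\tau=0$ there are no real roots, and $E^+(\rho)$ varies continuously. Hence (5.2) extends to $\hat\tau=0$. This proves (U), for any $k$. Together with Section 4.3, it proves Theorem B.

**The case $\sigma<1/(4k)$.** Take $\rho$ over $0$, $w\in E^\ge(\rho)$ and $s=\mu^{1/k}$. Apart from exponentially decaying terms, $W_\ell$ is a combination of functions $\theta(st)t^je^{i\lambda t}$. Here $\lambda$ is a real root of $p_{\ell,\varphi}(0,\eta,\cdot)$, of multiplicity $k'$ with $j<k'\le k$. Thus
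$$\mu\|W\|_m\le C\mu s^{1/2-k}=Cs^{1/2}.$$
The frozen operator maps such a function to $e^{i\lambda t}$ times a combination of the derivatives $D_t^l(\theta(st)t^j)$ with $l\ge k'$. These have norm $O(s^{l-j-1/2})=O(s^{1/2})$.

So (5.1) is $O(\mu^{1/(2k)})=o(\mu^{2\sigma})$, and (5.2) holds on $E^\ge(\rho)$. For $\hat\tau=0$ we have $E^\ge=E^+$, which was treated above. This proves (T) and Theorem A(2). ∎

## 6. Optimality of the exponent

**Proposition 6.1.** *Let $P_1$ have smooth principal coefficients. Suppose that $\rho^\nu$ converges to a point over $0$, and that $q_1(\rho^\nu,\cdot)$ has a root $\lambda_\nu$ of multiplicity $k$ with $0<\operatorname{Im}\lambda_\nu\to0$. Then $(C_\sigma)$ fails for $\sigma>1/(4k)$, whatever the transmission operators are.*

*Proof.* The limit point has a real root, so it has $\hat\tau>0$. Rescale to $\hat\tau=1$, pass to a subsequence and drop the index. We have
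$$p_{1,\varphi}((x',0),\eta,\lambda)=(\lambda-\lambda_*)^k\tilde q(\lambda),\qquad\varepsilon=\operatorname{Im}\lambda_*\to0,$$
with $x'\to0$ and with $\eta,\lambda_*$ bounded. By the definition of $k$, $|\tilde q(\lambda_*)|\ge c$.

Fix $\delta>0$ and choose $h$ so that $\mu=\varepsilon^{k+\delta}$. Use the variables $Y=\mu(y-x'/h)$ and $r=\varepsilon t$. Set the other components of $v$ equal to zero, and take
$$v_1=\mu^{(n-1)/2}e^{i\eta\cdot y+i\lambda_*t}\,\theta(\mu^{1/2}r)\,Z(Y,r).$$
Below, $Z$ is a polynomial in $r$ with coefficients bounded in $C_c^\infty$. The support of $v_1$ shrinks to $x=0$. Since $|e^{i\lambda_*t}|=e^{-r}$, the cutoff in $r$ causes only exponentially small errors.

We have $hz=(x'+\mu Y,\ \mu(\mu/\varepsilon)r)$ and $\mu/\varepsilon\le1$. By Taylor's formula, $\mathsf P_1$ acts on the amplitude $Z$ as
$$\varepsilon^k\tilde q(\lambda_*+\varepsilon D_r)D_r^k+\mu L_1+\mu^2L_2.$$
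Here $L_1$ and $L_2$ are differential operators in $(Y,r)$. The coefficients of $L_1$ are affine in $(Y,r)$, with uniform bounds. Those of $L_2$ are $O(1+|Y|^2+r^2)$.

Let $Z_0=\chi(Y)r^{k-1}$. The operator $\tilde q(\lambda_*+\varepsilon D_r)$ has a uniformly bounded inverse on polynomials of degree at most $k$. So there is $Z_1$ of the required form, divisible by $r^k$, with
$$\tilde q(\lambda_*+\varepsilon D_r)D_r^kZ_1=-L_1Z_0.$$
For $Z=Z_0+\varepsilon^\delta Z_1$ the terms of order $\mu$ cancel, and $Z$ is divisible by $r^{k-1}$. Therefore
$$\|v\|\asymp\varepsilon^{-1/2},\qquad\|\mathsf Pv\|=o(\mu\varepsilon^{-1/2}),\qquad|\mathsf Tv|\le C|\gamma v|\le C\varepsilon^{k-1}.$$
Now (2.1) gives $\mu^{1-2\sigma}\le C\varepsilon^{k-1/2}$, that is, $(k+\delta)(1-2\sigma)\ge k-1/2$. Letting $\delta\to0$ yields $\sigma\le1/(4k)$. ∎

**Proof of Theorem A(3).** We describe the examples in $\mathbb R^3$, before reflection. Use one homogeneous elliptic operator $p(D)$ of even order $m$ on both sides of $x_3=0$. The transmission operators are the jumps of $D_3^ju$ for $0\le j<m$. The weight is $\Phi$ on $x_3>0$ and $\Phi-x_3$ on $x_3<0$.

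Condition (T) holds for every such problem. Indeed, after removing the weights, an element of $E^\ge\cap\ker B$ glues to a solution of $p(\xi'+i\hat\tau\nabla'\Phi(0),D_t)V=0$ on the whole line. Put $g=\partial_3\Phi(0)$. The growth conditions force every exponent $\lambda$ in $V$ to satisfy
$$\hat\tau g\le\operatorname{Im}\lambda\le\hat\tau(g-1).$$
So $\hat\tau=0$ and $\lambda$ is real, which contradicts ellipticity.

In general,
$$\mathcal H(p_\varphi)=\sum_{j,l}\partial_j\partial_l\varphi\;\overline{\partial_{\xi_j}p}\,\partial_{\xi_l}p+\operatorname{Im}\sum_j\overline{\partial_{\xi_j}p}\,\partial_{x_j}p,\tag{6.1}$$
with the derivatives of $p$ evaluated at $\xi+i\nabla\varphi$. For constant coefficients, (S) thus holds if both weights have positive definite Hessian and nonzero gradient, and $\nabla p\ne0$ on $\mathbb C^3\setminus\{0\}$. This is the case in the examples below.

For $k=1$, take $p=|\xi|^2$ and $\Phi=-x_3+|x|^2$. All real roots over $0$ are simple. On the upper side, the root $i(\hat\tau-|\xi'|)$ reaches the real axis from above.

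For $k\ge2$, take $\Phi=x_1+|x|^2-x_1x_3$ and
$$p=\begin{cases}\xi_1^k+\xi_2^k+\xi_3^k,&k\text{ even},\\ \xi_1^{k+1}+\xi_2^{k+1}+\xi_3^{k+1}+c_0\,\xi_2\xi_3^k,&k\text{ odd},\end{cases}$$
with $c_0>0$ small. At $x=(\varepsilon,0,0)$, choose the real $\xi'$ that solves $\xi_1+i(1+2\varepsilon)=e^{i\pi/m}\xi_2$. Then $i\varepsilon$ is a root of multiplicity $k$ on the upper side.

No root over $0$ has higher multiplicity. This is clear for even $k$. For odd $k\geq3$, suppose that $p(\zeta',\zeta_3)=(\zeta_3-\lambda)^m$. The coefficient of $\zeta_3^{m-2}$ gives $\lambda=0$, and then $\zeta'=0$. This is impossible, since $\zeta'=\xi'+i\hat\tau(1,0)$.

In every case Proposition 6.1 applies. ∎

## 7. Second-order problems

For real symmetric coefficients, write
$$p_\ell(x,\zeta)=a^\ell_{nn}\Big[\Big(\sum_j a^\ell_{nj}\zeta_j/a^\ell_{nn}\Big)^2+Q_\ell(x,\zeta')\Big],$$
where $Q_\ell$ is a positive definite quadratic form. Choose $\omega_\ell$ with $\omega_\ell^2=Q_\ell(x,\xi'+i\hat\tau\nabla'\varphi)$ and $\operatorname{Re}\omega_\ell\ge0$. The roots $\lambda_\ell^\pm$ of $q_\ell$ satisfy
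$$\operatorname{Im}\lambda_\ell^\pm=-\hat\tau g_\ell\pm\operatorname{Re}\omega_\ell.\tag{7.1}$$
The conormal symbol takes the value $\pm ia^\ell_{nn}\omega_\ell$ at $\lambda_\ell^\pm$. Condition 2 of Theorem C says that at most two of the four numbers (7.1) are positive.

### Proof of Theorem C

At a real root over $0$ we have $\hat\tau>0$, so $\operatorname{Re}\omega_\ell=\hat\tau|g_\ell|>0$. Hence $k=1$. The implication 3 ⇒ 1 follows by density.

**2 ⇒ 3.** By Theorem B, it suffices to prove (U). If all decaying modes lie on one side, then $B(\rho)w$ determines the Cauchy data on that side, with a uniform bound.

Otherwise there is exactly one decaying mode on each side, and (7.1) gives $\operatorname{Re}\omega_\ell\ge\hat\tau|g_\ell|$. For small $\hat\tau$, $\operatorname{Re}\omega_\ell$ is bounded below by positivity of $Q_\ell$. Hence $\operatorname{Re}\omega_\ell\ge c$ throughout this case. For $w_\ell=c_\ell e^{i\lambda_\ell^+t}$ we have
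$$B(\rho)w=\big(c_1-c_2,\ ia^1_{nn}\omega_1c_1+ia^2_{nn}\omega_2c_2\big).$$
This map has bounded entries, and its determinant has modulus at least $\sum_\ell a^\ell_{nn}\operatorname{Re}\omega_\ell\ge c'$. So (U) holds.

**1 ⇒ 2.** As in [10], we construct a quasimode. Suppose $\dim E^+(\rho)\ge3$ for some $\rho$ over a point $x'_*$ of the neighbourhood in statement 1. Then $\hat\tau>0$. Rescale to $\hat\tau=1$, and keep the resulting frequency $\eta$ fixed. We may assume that both roots of $q_1$, and at least one root of $q_2$, lie in the open upper half-plane.

For $x'$ near $x'_*$, define a solution $w_2(x',\cdot)$ of $q_2w_2=0$ as follows. If both roots of $q_2$ lie in the open upper half-plane at $x'_*$, take Cauchy data $(1,0)$. Otherwise the decaying root is simple and continues to a Lipschitz function $\lambda(x')$; take $w_2=e^{i\lambda(x')t}$. Let $w_1(x',\cdot)$ solve $q_1w_1=0$, with the Cauchy data determined by $Bw=0$.

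Each $t$-derivative of $w$ is $O(e^{-ct})$ in the Lipschitz norm in $x'$. Multiply $w$ by a fixed cutoff near $x'_*$, and mollify in $x'$ at scale $h$ to obtain $w^h$. Mollification changes each $t$-derivative by $O(he^{-ct})$. Every derivative of $w^h(hy,t)$ involving $y$ is also $O(he^{-ct})$. Hence $v=e^{i\eta\cdot y}\theta(\mu t)w^h(hy,t)$ satisfies
$$\|v\|\asymp h^{-(n-1)/2},\qquad \mathsf T_1v=0,\qquad\|\mathsf Pv\|+|\mathsf T_2v|_{H^1}\le Ch\|v\|.$$
By the trace theorem, we can add to $v_1$ a function with zero Dirichlet trace and $H^2$ norm $O(h\|v\|)$ that cancels $\mathsf T_2v$. A cutoff keeps its support in the given neighbourhood.

The corrected function has $\mathsf Tv=0$ and $\|\mathsf Pv\|\le Ch\|v\|$. Statement 1 says that $\mu\|v\|\le C\|\mathsf Pv\|$, a contradiction. ∎

**Example.** Let $\varphi$ be constant on the interface, with $g_1<0<g_2$. By (7.1), condition 2 becomes
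$$\frac{g_2(x')}{|g_1(x')|}\ \ge\ \max_{|\xi'|=1}\sqrt{\frac{Q_2(x',\xi')}{Q_1(x',\xi')}}\qquad\text{for }x'\text{ near }0.\tag{7.2}$$
So the non-strict inequality of [10] is necessary and sufficient for variable Lipschitz coefficients.

Suppose (7.2) holds, with equality at $0$. Then $\dim E^\ge(\rho)=3$ for some $\rho$ over $0$, so (T) fails while (U) holds. In this case $(C_{1/4})$ is true, and Theorem A(2) shows that $(C_\sigma)$ is false for every $\sigma<1/4$.

### Proof of Corollary D

Deform each matrix linearly to the identity. Ellipticity is preserved, so for $\xi'\ne0$ the polynomial $p_\ell(0,\xi',\cdot)$ has one root $\zeta_\ell^\pm$ in each half-plane. These satisfy
$$c|\xi'|\le\pm\operatorname{Im}\zeta_\ell^\pm\le C|\xi'|.$$
Over $0$, the roots of $q_\ell$ are $\zeta_\ell^\pm-i\hat\tau g_\ell$. Thus $k=1$.

Near $x=0$, where $p_{\ell,\varphi}$ is small, $|\partial_{\xi_n}p_{\ell,\varphi}|$ is therefore bounded below. By (6.1), $\mathcal H(p_{\ell,\varphi})\ge c\beta-C$ there, with constants independent of $\beta$, in a neighbourhood that depends on $\beta$. This gives (S) for large $\beta$.

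To check (T), let $w\in E^\ge(\rho)$ with $B(\rho)w=0$. If $w_2=0$, then the Cauchy data of $w_1$ vanish, so $w=0$.

If $w_2\ne0$, then $\hat\tau g_2\le C|\xi'|$, and so $\xi'\neq0$. For large $g_2/|g_1|$, it follows that $\hat\tau|g_1|<c|\xi'|$. Hence $w_\ell=e^{\hat\tau g_\ell t}V_\ell$, where $V_\ell$ is a multiple of $e^{i\zeta_\ell^+t}$. The pair $V$ is a decaying solution of the unweighted frozen problem with homogeneous transmission conditions. Integration by parts and coercivity give $V=0$, a contradiction.

So (T) holds, and Theorem A(1) applies. ∎
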